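\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Entire curves on contractible surfaces]{Entire curves on contractible surfaces of logarithmic Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} Primary 14R05; Secondary 32Q45.}


\begin{abstract}
We give a short elementary proof of Kaliman's theorem on entire curves in a family of contractible surfaces. It shows that every smooth contractible affine surface of logarithmic Kodaira dimension $1$ is covered by the images of two locally biholomorphic maps from $\C^2$. Hence its Kobayashi-Royden pseudometric is identically zero.
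\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A Ramanujam surface is a smooth contractible affine surface $X$ not isomorphic to $\C^2$; the name refers to the first example, found in \cite{Ra71}. Those with logarithmic Kodaira dimension $\bar\kappa(X)=1$ were classified by Gurjar and Miyanishi \cite{GuMi88}. In the description of tom Dieck and Petrie \cite{tDiPe90}, each of them arises from the plane by trading a cuspidal curve $u^k=v^l$ for a line $E$.

For $n\geq 1$ the cylinder $X\times\C^n$ over a Ramanujam surface is diffeomorphic to $\R^{2n+4}$ \cite{ChDi94}. If $\bar\kappa(X)=2$, then intrinsic measures distinguish it from $\C^{n+2}$ as a complex manifold (see Zaidenberg \cite{Za93} and Kaliman \cite{Ka94}). Kaliman \cite{Ka25} examined whether the Kobayashi-Royden pseudometric can do the same when $\bar\kappa(X)=1$. For $(k,l)=(3,2)$ he proved that every tangent vector at a point of $X\setminus E$ is the velocity of an entire curve in $X$, and that $X$ is holomorphically dominable by $\C^2$. He left open the case of vectors transversal to $E$. We prove both statements for all $(k,l)$, and the first one for all tangent vectors (see Section \ref{s.kob}). The argument needs only Lagrange interpolation and the usual chart of a blow-up.

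Two ideas are taken from \cite{Ka25}: to move a curve along the orbits of the action $(u,v)\mapsto(\lambda^lu,\lambda^kv)$ of $\C^*$, and to choose this motion by interpolation. The curve used there is $u^k-v^l=1$, whose completion is elliptic only for $(k,l)=(3,2)$. That choice leads to a ramified cover of $X$, built by equivariant blow-ups, and to interpolation of jets on a lattice. We use the line $u=1$ instead. It crosses the cuspidal curve transversally, so no ramified cover is needed and the blow-ups can be treated one at a time. The device for treating them is not new either. Substitutions $(\xi,\eta)\mapsto(\xi,\tau(\xi)\eta)$ were used by Buzzard and Lu \cite[Section 3.1]{BuLu00} to carry dominating maps through birational transformations, and L\'arusson and Truong \cite{LaTr17} lifted dominating maps to blow-ups by blowing up their source.

\section{Preliminaries}

Subscripts, as in $\C^2_{u,v}$, name the coordinates. A holomorphic map is called \emph{\'etale} if it is locally biholomorphic; it need not be algebraic. A surface $X$ is \emph{holomorphically dominable} by $\C^2$ if some holomorphic map $\C^2\to X$ has rank $2$ at some point.

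\begin{defi}
The \emph{Kobayashi-Royden pseudometric} $K_X(\nu)$ of a tangent vector $\nu\in T_qX$ is the infimum of the numbers $1/r$ for which there is a holomorphic map $h:\{z\in\C : |z|<r\}\to X$ with $h(0)=q$ and $h'(0)=\nu$.
\end{defi}

Thus $K_X(\nu)=0$ as soon as $\nu=h'(0)$ for a holomorphic map $h:\C\to X$.

\begin{defi}\label{pre.d}
Let $E$ be a closed curve in a smooth surface $V$ and let $p$ be a smooth point of $E$. Blow up $p$ and delete the proper transform of $E$. We obtain a morphism $\rho:V^+\to V$ and a line $E^+=\rho^{-1}(p)\simeq\C$. The pair $(V^+,E^+)$ is the \emph{modification} of $(V,E)$ at $p$. We identify $V^+\setminus E^+$ with $V\setminus E$ by means of $\rho$.
\end{defi}

This is the half-point attachment of Fujita \cite{Fu82}; see also \cite{Ka94}. Let $(x,y)$ be any holomorphic coordinates on a neighborhood $U$ of $p$ such that $p=(0,0)$ and $E\cap U=\{x=0\}$. Deleting the proper transform of $\{x=0\}$ leaves exactly one of the two standard charts of the blow-up, the one with coordinates $x$ and $w=y/x$. That is,
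\begin{equation}\label{chart}
\rho^{-1}(U)=\{(x,w)\in\C^2 : (x,xw)\in U\},\qquad E^+=\{0\}\times\C .
\end{equation}

\section{Modification}\label{s.mod}

\begin{nota}\label{mod.n}
Fix coprime integers $k>l\geq 2$ and put
$$V_0=\C^2_{u,v},\qquad E_0=\{u^k=v^l\},\qquad p_0=(1,1).$$
For $m\geq1$ let $(V_m,E_m)$ be the modification of $(V_{m-1},E_{m-1})$ at $p_{m-1}$, and let $p_m$ be an arbitrary point of $E_m$. Thus $V_m\setminus E_m=\C^2\setminus E_0$.
\end{nota}

These are the surfaces $V_m$ of \cite[Proposition 3.1]{Ka25}. We recall the classification in the form given there. It tells us which surfaces our results cover, and plays no part in the proof of Theorem \ref{kob.t}.

\begin{prop}[tom Dieck-Petrie \cite{tDiPe90}]\label{mod.p}
Up to isomorphism, the Ramanujam surfaces with $\bar\kappa=1$ are exactly the surfaces $V_m$, $m\geq1$, for all choices of $k$, $l$ and $p_1,\dots,p_{m-1}$.
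\end{prop}

If one modifies the plane at one point on each of several parallel lines, the result is again the plane. For this reason certain \'etale maps from $\C^2$ survive a modification of their target.

\begin{lem}\label{mod.l}
Let $(V^+,E^+)$ be the modification of $(V,E)$ at $p$ and let $A\subset\C$ be a finite set. Suppose that $\Phi:\C^2_{\xi,\eta}\to V$ is \'etale, $\Phi^{-1}(E)=A\times\C$, and $p\in\Phi(\{a\}\times\C)$ for every $a\in A$. Then there is an \'etale map $\Phi^+:\C^2\to V^+$ such that

{\rm (i)} $(\Phi^+)^{-1}(E^+)=A\times\C$ and $\Phi^+(\{a\}\times\C)=E^+$ for every $a\in A$;

{\rm (ii)} $\Phi^+(\C^2)\setminus E^+=\Phi(\C^2)\setminus E$.
\end{lem}

\begin{proof}
By Lagrange interpolation there is a polynomial $g$ with $\Phi(a,g(a))=p$ for all $a\in A$. Put
$$\tau(\xi)=\prod_{a\in A}(\xi-a),\qquad \sigma(\xi,\eta)=\big(\xi,\ g(\xi)+\tau(\xi)\eta\big).$$
The map $\sigma$ restricts to an automorphism of $(\C\setminus A)\times\C$. On this set define $\Phi^+=\Phi\circ\sigma$. This is an \'etale map into $V\setminus E=V^+\setminus E^+$ with image $\Phi(\C^2)\setminus E$. It remains to extend it across each line $\{a\}\times\C$, $a\in A$, so that it stays \'etale and maps this line onto $E^+$.

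The map $\Phi$ sends a small neighborhood $W$ of $(a,g(a))$ biholomorphically onto a neighborhood $U$ of $p$. Use it to transfer the functions $\xi-a$ and $\eta-g(\xi)$ from $W$ to $U$. They become coordinates $x$ and $y$ with $p=(0,0)$ and $E\cap U=\{x=0\}$. The open set $\sigma^{-1}(W)$ contains the whole line $\{a\}\times\C$, and on this set $\Phi\circ\sigma$ is given by $x=\xi-a$, $y=\tau(\xi)\eta$. Hence in the chart \eqref{chart} the map $\Phi^+$ is given by
$$x=\xi-a,\qquad w=\frac{\tau(\xi)}{\xi-a}\,\eta .$$
The polynomial $\tau(\xi)/(\xi-a)$ does not vanish at $a$, so these formulas give the required extension.
\end{proof}

\section{Kobayashi-Royden pseudometric}\label{s.kob}

We keep Notation \ref{mod.n} and fix $m\geq1$. For $(k,l)=(3,2)$ and $q\notin E_m$ the next statement is \cite[Theorem 4.1]{Ka25}.

\begin{thm}\label{kob.t}
For every $q\in V_m$ and every $\nu\in T_qV_m$ there is a holomorphic map $h:\C\to V_m$ with $h(0)=q$ and $h'(0)=\nu$.
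\end{thm}

The curves $h$ will be images of straight lines under the following two maps.

\begin{lem}\label{kob.l}
There are \'etale maps $\Phi_m,\Psi_m:\C^2\to V_m$ with images
$$E_m\cup\big(\{u\ne0\}\setminus E_0\big)\quad\text{and}\quad E_m\cup\big(\{v\ne0\}\setminus E_0\big),$$
respectively. These two sets cover $V_m$.
\end{lem}

\begin{proof}
Define $\Phi_0:\C^2\to V_0$ by
$$\Phi_0(\xi,\eta)=(e^{l\eta},\ \xi e^{k\eta}).$$
Its Jacobian determinant $-le^{(k+l)\eta}$ has no zeros, and its image is $\{u\neq0\}$. The pullback of $u^k-v^l$ is $e^{kl\eta}(1-\xi^l)$. Hence $\Phi_0^{-1}(E_0)=A\times\C$, where $A$ is the set of $l$th roots of unity. Since $k$ and $l$ are coprime, for each $a\in A$ there is an integer $j$ with $ae^{2\pi ijk/l}=1$, and then $\Phi_0(a,2\pi ij/l)=(1,1)=p_0$.

Thus Lemma \ref{mod.l} applies and gives an \'etale map $\Phi_1:\C^2\to V_1$. By (i), this map satisfies the hypotheses of Lemma \ref{mod.l} again, wherever $p_1$ lies on $E_1$. After $m$ steps we get an \'etale map $\Phi_m:\C^2\to V_m$, whose image is as stated by (i) and (ii).

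Exchanging the roles of $(u,k)$ and $(v,l)$, that is, starting from $\Psi_0(\xi,\eta)=(\xi e^{l\eta},e^{k\eta})$, we get $\Psi_m$. The two images cover $V_m$ because the origin belongs to $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kob.t}]
By Lemma \ref{kob.l} we have $q=F(b)$ for an \'etale map $F:\C^2\to V_m$ and a point $b\in\C^2$. Put $c=(\dd F_b)^{-1}(\nu)$ and $h(z)=F(b+zc)$.
\end{proof}

Theorem \ref{kob.t}, Lemma \ref{kob.l} and Proposition \ref{mod.p} give at once the following extension of \cite[Corollary 4.4 and Proposition 4.7]{Ka25}.

\begin{cor}\label{kob.c}
Let $X$ be a Ramanujam surface with $\bar\kappa(X)=1$. Then $K_X$ vanishes on all of $TX$. Moreover, $X$ is holomorphically dominable by $\C^2$, and the dominating map can be chosen \'etale with Zariski open dense image.
\end{cor}

In particular, the pseudometric vanishes on the vectors transversal to $E_m$. This answers the question at the end of \cite{Ka25}.

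\begin{rem}
(1) The maps are explicit. For $(k,l)=(3,2)$ and $m=1$ one can take for $\Phi_1$ the lift to $V_1$ of
$$(u,v)=(e^{2s},\ \xi e^{3s}),\qquad s=\frac{\pi i}{2}(1-\xi)+(\xi^2-1)\eta .$$

(2) The products of $\Phi_m$ and $\Psi_m$ with the identity of $\C^n$ are \'etale maps from $\C^{n+2}$ whose images cover $V_m\times\C^n$. Eisenman measures (see \cite{Ka94}) vanish on $\C^{n+2}$ and do not increase under holomorphic maps. So all of them vanish on $V_m\times\C^n$, and they cannot decide whether this cylinder is biholomorphic to $\C^{n+2}$.

(3) By Lemma \ref{kob.l} the surface $V_m$ is strongly dominable: each of its points is the image of a point at which some holomorphic map $\C^2\to V_m$ has rank $2$. According to the recent preprint \cite{ADGWX26}, every strongly dominable complex manifold is an Oka manifold. Granting that result, which is not used above, all Ramanujam surfaces with $\bar\kappa=1$ are Oka.
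\end{rem}

\end{document}
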